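\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{agreement}[theorem]{Agreement}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Knotted tori with aspherical complements]
{Knotted tori with aspherical complements\\ in spheres of high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K45, 57S12, 57R65, 20F55, 52B70}
\keywords{Aspherical manifold, knotted torus, vector-coloring, flag polytope,
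hyperelliptic manifold}

\begin{abstract}
B.~Martelli asked whether a sphere $S^n$ with $n>4$ can contain a link of
$(n-2)$-tori with aspherical complement. We prove that for every
$n\geqslant5$ with $n\not\equiv2\pmod4$ it contains a single smoothly
embedded torus $T^{n-2}$ whose exterior is aspherical and has
$\pi_1$-injective boundary. In the remaining dimensions such a torus would
produce a closed aspherical manifold violating the Hopf--Thurston sign
inequality, and there we construct a knotted homology sphere with aspherical
complement instead. The construction starts from a coloring of the product of
two pentagons in which some adjacent facets have equal colors. As a corollary,
for $n\geqslant5$, $n\not\equiv2\pmod4$, we obtain aspherical hyperelliptic
$n$-manifolds whose branch set is one torus.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By a theorem of C.~Papakyriakopoulos \cite{P57}, the complement of any knot in
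$S^3$ is {\it aspherical}, that is, its universal cover is contractible. For
knotted spheres $S^{n-2}\subset S^n$, $n\geqslant4$, the situation is the
opposite: the complement is aspherical only if it is homotopy equivalent to a
circle (E.~Dyer and A.~Vasquez \cite{DV73}, B.~Eckmann \cite{Ec76}). Another
generalization of a circle is a torus. Tori are the natural choice from the
point of view of hyperbolic geometry, since they are the cores of Dehn
fillings. D.~Ivan\v si\'c \cite{I04,I12} found a link of five tori in $S^4$
with hyperbolic complement, and further four-dimensional examples were given in
\cite{IRT05}. B.~Martelli described the Ivan\v si\'c link explicitly and posed
the following question at the end of the introduction to \cite{M24}.

\begin{question}\label{Q1}
Does $S^n$, for some $n>4$, contain a link of $(n-2)$-tori whose complement is
aspherical?
\end{question}

The unknotted torus is not an example: for $n>3$ its complement has
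$\pi_1=\Z$ and $b_2\ne0$. For $n=4$ Martelli also asked the next question,
which we consider in higher dimensions.

\begin{question}\label{Q2}
Can such a link consist of one torus?
\end{question}

Knotted surfaces in $S^4$ with aspherical complements are the subject of the
recent preprint \cite{SK26}. We know of no earlier answer to either question
in any dimension $n>4$.

Our main result (Theorem~\ref{th:main}) answers both {\bf Question~\ref{Q1}}
and {\bf Question~\ref{Q2}}: {\it for every $n\geqslant5$,
$n\not\equiv2\pmod4$, there is a smooth embedding $T^{n-2}\subset S^n$ such
that the exterior is aspherical and its boundary $T^{n-1}$ is
$\pi_1$-injective}. In each of these dimensions there are infinitely many such
knots, there are links with any number of components, and the knot can be
chosen so that all its cyclic branched covers are aspherical
(Corollary~\ref{cor:sat}).

The congruence has a simple explanation. For even $n$ the double of such an
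exterior is a closed aspherical manifold with Euler characteristic $4$, while
the Hopf--Thurston conjecture predicts $(-1)^{n/2}\chi\geqslant0$. So the
theorem covers all the dimensions $n>4$ compatible with this inequality. We do
not decide the case of tori for $n\equiv2\pmod4$. For these $n\geqslant6$ we
prove that {\it $S^n$ contains a knotted homology $(n-2)$-sphere whose
exterior is aspherical and has $\pi_1$-injective boundary}
(Proposition~\ref{pr:2mod4}).

We start from an idea of N.~Erokhovets \cite{E24}. Let a space be glued from
copies of a simple polytope according to a vector-coloring in which adjacent
facets may have equal colors. Then its topology depends only on the complex
obtained by merging these facets. If the merged complex is that of a simplex
and its nonzero colors are linearly independent, the space is a sphere or a
ball, however complicated the polytope is. The ridges that disappear in the
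merging give a submanifold of codimension two. In \cite{E24}, which extends
constructions of A.~Mednykh and A.~Vesnin, it is the branch set of a
hyperelliptic involution. We use it in another way: the merged complex
identifies the ambient manifold, while the flag property of the original
polytope makes the complement aspherical. This yields a four-manifold $W$ from
which the examples in all dimensions are assembled. Products of copies of $W$
give aspherical manifolds with the homology of spheres. Two further operations
turn them into knot exteriors. The first kills the fundamental group at the
cost of introducing one knot. The second lowers the dimension of the non-toral
factor of a knot and keeps the ambient manifold simply connected.

Several ingredients come from earlier work. The configuration of surfaces in
Section~\ref{sec:W} is modelled on one half of the Ivan\v si\'c link as
described in \cite{M24}, and we claim no novelty for it. Merging of facets is
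also used by F.~Lin and B.~Martelli \cite{LM26}. Aspherical rational and
integral homology $4$-spheres are due to F.~Luo \cite{L88} and to J.~Ratcliffe
and S.~Tschantz \cite{RT05}, respectively. Our absorption of a link is a
fibered version of splicing and of Fintushel--Stern knot surgery \cite{FS98}.
Construction~\ref{con:double} is an analog of Bing doubling. Corners of
four-dimensional product blocks are also drilled in \cite{SK26}.

Here is the plan of the paper.

Section~\ref{sec:adm} contains the rules for cutting, gluing and drilling
aspherical manifolds.

In Section~\ref{sec:abs} we show how to remove components of a link without
changing the homology of the ambient manifold.

In Section~\ref{sec:red} we reduce a knot to a torus
(Proposition~\ref{pr:red} and Corollary~\ref{cor:torus}).

In Section~\ref{sec:W} we build the manifold $W$ (Theorem~\ref{th:W}).

In Section~\ref{sec:balls} we pass to higher dimensions and construct the
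cobordisms that kill fundamental groups.

Section~\ref{sec:main} contains the proof of the main theorem and its
corollaries.

\section{Admissible manifolds and links}\label{sec:adm}

\begin{agreement}
Manifolds are smooth, compact and orientable, and may be disconnected. Corners
are rounded when necessary. Homology has integer coefficients unless stated
otherwise. We write $I=[0,1]$, and $\nc{\cdot}$ denotes the normal closure of
the image of a set of loops or of a group. A {\it lift} of a subspace
$Y\subset X$ is a connected component of its preimage in the universal cover
of a component of $X$. For a submanifold $Y$ all the lifts are contractible if
and only if each component of $Y$ is aspherical and $\pi_1$-injective in $X$.
\end{agreement}

\begin{definition}
A manifold $X$ is {\it admissible} if its components are aspherical and all
the lifts of $\partial X$ are contractible. A {\it wall} in a closed
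aspherical manifold is a closed connected two-sided hypersurface with
contractible lifts.

Let $\partial X=\partial_0\cup\partial_1$, where $\partial_0$ and $\partial_1$
are submanifolds of codimension zero meeting along their common boundary. The
triad $(X;\partial_0,\partial_1)$ is {\it admissible} if the components of $X$
are aspherical, all the lifts of $\partial_0$ and $\partial_1$ are
contractible, and the intersection of a lift of $\partial_0$ with a lift of
$\partial_1$ is always empty or contractible.
\end{definition}

Admissibility is preserved by finite covers and by products with closed
aspherical manifolds.

\begin{lemma}\label{lem:cut}
Cutting a closed aspherical manifold $Z$ along disjoint walls gives an
admissible manifold. The lifts of the pieces to $\widetilde Z$ are
contractible, and their adjacency graph is a tree.
\end{lemma}
\begin{proof}
Each lift of a wall separates the simply connected manifold $\widetilde Z$, so
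the adjacency graph is a tree. The lifts of the pieces are glued along
contractible sets. Hence $\pi_1(\widetilde Z)$ is the free product of their
fundamental groups, and the reduced homology of $\widetilde Z$ is the sum of
their reduced homology groups. Thus they are contractible. They are the
universal covers of the pieces, and their boundary components are lifts of
walls.
\end{proof}

\begin{lemma}\label{lem:triads}
Let $X$, $X_1$, $X_2$ be admissible. The following triads are admissible:
\begin{enumerate}
\item $(X;\partial_0,\partial_1)$, where $\partial_0\cap\partial_1$ is a
disjoint union (possibly empty) of walls in $\partial X$;
\item $(X_1\times X_2;\ \partial X_1\times X_2,\ X_1\times\partial X_2)$;
\item $(X_1\times X_2;\partial_0,\partial_1)$, where
$\partial_0=\partial X_1\times\partial X_2\times I$ is a neighbourhood of the
corner in $\partial(X_1\times X_2)$.
\end{enumerate}
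\end{lemma}
\begin{proof}
For (1) apply Lemma~\ref{lem:cut} to $\partial X$. In (2) the lifts have the
form $Y_1\times\widetilde X_2$ and $\widetilde X_1\times Y_2$, where $Y_i$ is
a lift of $\partial X_i$, and they meet in $Y_1\times Y_2$. In (3) the lifts
of $\partial_1$ are slightly smaller copies of the same sets. A lift
$Y_1\times Y_2\times I$ of $\partial_0$ has one end on a set of the first kind
and the other end on a set of the second kind.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $X$ be obtained from an admissible triad $(X_0;\partial_0,\partial_1)$ by
gluing the components of $\partial_0$ in pairs. Then $X$ is admissible, and
the components of $X_0$ are $\pi_1$-injective in $X$. In particular, this
holds when admissible manifolds are glued along whole boundary components.
\end{lemma}
\begin{proof}
The space $X$ is a graph of aspherical spaces with $\pi_1$-injective edge
maps. By \cite{SW79} the vertex groups inject, and $\widetilde X$ is a union
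of universal covers of components of $X_0$, glued along lifts of $\partial_0$
according to a tree $\mathcal T$. Hence $\widetilde X$ is contractible.

A lift $Y$ of $\partial X$ is a union of lifts of $\partial_1$ glued along
lifts of $\partial_0\cap\partial_1$, and all these sets are contractible. The
graph of this decomposition is connected and maps to $\mathcal T$. The map is
locally injective, because a lift of $\partial_1$ meets a lift of $\partial_0$
in at most one component. Therefore this graph is a tree, and $Y$ is
contractible.
\end{proof}

\begin{definition}
A {\it link} in a connected manifold $X$ is a closed submanifold
$L\subset\operatorname{int}X$ of codimension two, possibly empty, with a
trivialized tubular neighbourhood $L\times D^2$. A {\it knot} is a nonempty
connected link. The {\it exterior} is
$X^\circ=X\setminus(L\times\operatorname{int}D^2)$. The {\it push-off} of a
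subset of $L$ is its copy in $L\times\{\mathrm{pt}\}\subset L\times\partial
D^2$, and the circles $\{x\}\times\partial D^2$ are {\it meridians}. A link is
{\it admissible} if $X^\circ$ is admissible.
\end{definition}

The components of an admissible link are aspherical. The group $\pi_1(X)$ is
the quotient of $\pi_1(X^\circ)$ by the normal closure of the meridians.

\begin{corollary}\label{cor:drill}
The following links are admissible:
\begin{enumerate}
\item $H\times\{\frac12\}\subset Z\times I$, where $H$ is a wall in a closed
connected aspherical manifold $Z$;
\item $H\subset N$, where $H$ is a wall in $Z$ and $Z$ is a wall in a closed
connected aspherical manifold $N$;
\item the corner $\partial X_1\times\partial X_2$ pushed into the interior of
$X_1\times X_2$, where $X_1$ and $X_2$ are connected and admissible.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $(X;H\times I,\partial_1)$ be an admissible triad with $H$ closed.
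Attaching $H\times D^2$ to $X$ along $H\times I$, where $I\subset\partial D^2$
is an arc, does not change $X$. The exterior of $H\times\{0\}$ is then the
union of $X$ and $H\times(\text{annulus})$ along $H\times I$. It is admissible
by Lemmas~\ref{lem:triads}(1) and~\ref{lem:glue}. For the triad in
Lemma~\ref{lem:triads}(3) this gives (3). For $X=Z\times I$ with a
neighbourhood of $H$ in $Z\times\{1\}$ it gives (1). To obtain (2), apply (1)
to a collar of $Z$ and use Lemmas~\ref{lem:cut} and~\ref{lem:glue}.
\end{proof}

These links are always taken with the product trivializations from the proof.

\section{An absorption of a link}\label{sec:abs}

\begin{definition}
Let the manifolds $X$ and $X'$ have identified boundaries. We write $X\sim X'$
if there are maps $X\to\Omega\leftarrow X'$ to a CW complex that agree on the
boundary and induce isomorphisms in homology.
\end{definition}

Taking homotopy pushouts shows that $\sim$ is an equivalence relation. By the
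K\"unneth formula it is preserved by products with closed manifolds. If a
submanifold $X\subset Y$ of codimension zero is replaced by $X'\sim X$, then
the new manifold $Y'$ satisfies $Y'\sim Y$. Indeed, using a mapping cylinder
we may assume that $\partial X$ is embedded in $\Omega$. Then $Y$ and $Y'$ map
to $\overline{Y\setminus X}\cup\Omega$, and the Mayer--Vietoris sequence
applies.

Let $K_0$ be the exterior of the trefoil knot. It is the mapping torus of a
diffeomorphism $\varphi$ of a torus with one hole $\Phi$, and $\varphi$ is the
identity near $\partial\Phi$. In $\partial K_0=S^1\times\partial\Phi$ the
first factor is the meridian of the trefoil, so it normally generates
$\pi_1(K_0)$. The characteristic polynomial of $\varphi_*$ on $H_1(\Phi)$ is
$t^2-t+1$. Hence $\varphi_*-1$ is invertible over $\Z$, and the local system
$\mathcal H$ on $S^1$ with fiber $H_1(\Phi)$ has $H_*(S^1;\mathcal H)=0$.

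\begin{definition}
A map $\theta\colon L\to S^1$ is {\it acyclic} if
$H_*(L;\theta^*\mathcal H)=0$ and each component of $L$ contains a loop on
which $\theta$ has degree one.
\end{definition}

\begin{example}\label{ex:acyclic}
The identity map of $S^1$ is acyclic. By the K\"unneth formula, if $\theta$ is
acyclic, then so is its composition with a projection $Z\times L\to L$.
\end{example}

\begin{construction}[Absorption]\label{con:abs}
Let $L\subset X$ be a link and $\theta\colon L\to S^1$ an acyclic map, which
we make smooth by a homotopy. Let $\Phi_\theta\to L$ be the pull-back of the
bundle $K_0\to S^1$. Its boundary is
$L\times\partial\Phi=L\times\partial D^2$. We say that
$X'=X^\circ\cup\Phi_\theta$ is obtained by {\it absorbing} $L$. Collapsing the
complement of a thin collar in $\Phi$ to a point gives a $\varphi$-invariant
map $\Phi\to D^2$. It induces {\it collapse maps}
$\Phi_\theta\to L\times D^2$ and $X'\to X$.
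\end{construction}

\begin{lemma}\label{lem:abs}
In Construction~\ref{con:abs} the following holds.
\begin{enumerate}
\item The collapse map induces isomorphisms in homology, so $X'\sim X$.
\item If $L\sqcup L'$ is an admissible link in $X$, then $L'$ is an admissible
link in $X'$.
\item Choose a loop of $\theta$-degree one in each component of $L$, and let
$c_j$ be the push-offs of these loops. Then the collapse map induces an
isomorphism
$\pi_1(X')/\nc{c_1,c_2,\dots}\simeq\pi_1(X)/\nc{c_1,c_2,\dots}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Serre spectral sequence of $\Phi_\theta\to L$ has the two rows $H_*(L)$
and $H_*(L;\theta^*\mathcal H)=0$. This gives (1). In (2) the base $L$ is
aspherical and the fiber $\Phi$ is admissible. The homotopy exact sequences
show that $\Phi_\theta$ is admissible, and we apply Lemma~\ref{lem:glue}.

Over a component $L_j$ the group of the bundle is
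$\pi_1(\Phi)\rtimes\pi_1(L_j)$, and $c_j$ acts on $\pi_1(\Phi)$ as
$\varphi_*$. Since the meridian normally generates $\pi_1(K_0)$, the relations
$x=\varphi_*(x)$ kill $\pi_1(\Phi)$. So $\pi_1(\Phi)\subset\nc{c_j}$. By the
van Kampen theorem, the quotient of $\pi_1(X')$ by the groups of the fibers is
$\pi_1(X)$. This proves (3).
\end{proof}

\begin{definition}
A {\it filling} of a closed connected aspherical manifold $A$ is an admissible
manifold $V_A\sim A\times D^2$ such that $\pi_1(V_A)$ is normally generated by
the group of $A\times\{\mathrm{pt}\}\subset\partial V_A$. For example, $K_0$
is a filling of $S^1$.
\end{definition}

\begin{lemma}\label{lem:XA}
Let $L\subset X$ be an admissible link and $V_A$ a filling of $A$. Then
$$
X[A]=(X^\circ\times A)\cup_{L\times\partial D^2\times A}(L\times V_A)
$$
is admissible, $X[A]\sim X\times A$, and
$\pi_1(X[A])/\nc{\pi_1(A)}\simeq\pi_1(X)$.
\end{lemma}
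\begin{proof}
The first claim follows from Lemma~\ref{lem:glue}, and the second from
$V_A\sim A\times D^2$. When $\pi_1(A)$ is killed, the group of
$X^\circ\times A$ becomes $\pi_1(X^\circ)$, and the group of each component
$L_j\times V_A$ becomes $\pi_1(L_j)$ with trivial meridian. This is the van
Kampen presentation of $\pi_1(X)$.
\end{proof}

\section{A reduction of a knot to a torus}\label{sec:red}

\begin{construction}[A tangle]\label{con:tangle}
Regard $D^2$ as the unit disk in $\mathbb C$. In the flat strip
$[-1,1]\times[0,\frac12)\subset D^2\times I$ take a proper arc $\alpha_0$ with
ends $(\pm\frac12,0)$. Let $\alpha_1$ be its image under the reflection
$s\mapsto1-s$ of $I$. Frame the arcs symmetrically, with push-offs in the
positive imaginary direction. The disk $D^2\times\{\frac12\}$ separates the
arcs.

The exterior of $\alpha_0\cup\alpha_1$ is a handlebody of genus two. Its
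boundary consists of two pairs of pants $\Pi\times\{0,1\}$ and three annuli,
which meet along essential circles. By a theorem of R.~Myers \cite{My82},
every compact connected orientable $3$-manifold without boundary spheres
contains a knot whose exterior is irreducible and has incompressible boundary.
Fix such a knot $\gamma$ in the handlebody, and denote its exterior by $Y$. By
the sphere and loop theorems $Y$ is admissible.
\end{construction}

\begin{construction}[Doubling along a wall]\label{con:double}
Let $H$ be a wall in a closed connected aspherical manifold $Z$. Write
$Z=Z_0\cup(H\times I)$, where $Z_0$ is $Z$ cut along $H$. Then
$Z\times D^2=(Z_0\times D^2)\cup(H\times D^2\times I)$ contains the disjoint
links
$$
L_0=\bigl(Z_0\times\{\pm\tfrac12\}\bigr)\cup
\bigl(H\times(\alpha_0\cup\alpha_1)\bigr),\qquad L_1=H\times\gamma .
$$
The link $L_0$ is the double of $Z_0$. It lies in $Z\times[-1,1]$, and we push
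it off in the positive imaginary direction. The link $L_1$ has a product
framing.
\end{construction}

\begin{lemma}\label{lem:double}
The link $L_0\sqcup L_1\subset Z\times D^2$ is admissible.
\end{lemma}
\begin{proof}
Its exterior is the union of $Z_0\times\Pi$ and $H\times Y$ along
$\partial Z_0\times\Pi$. The manifold $Z_0$ is admissible by
Lemma~\ref{lem:cut}. The two triads are admissible by items (2) and (1) of
Lemma~\ref{lem:triads}, respectively. Now apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{definition}
The wall $H\subset Z$ is {\it reducing} if there is an acyclic map
$\theta\colon Z_0\to S^1$ whose restriction to $\partial Z_0$ is also acyclic.
\end{definition}

For a reducing wall the composition of $\theta$ with the folding map
$L_0\to Z_0$ is acyclic by the Mayer--Vietoris sequence. So $L_0$ can be
absorbed.

\begin{proposition}\label{pr:red}
Let a simply connected manifold $X$ contain an admissible knot $Z$ with a
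reducing wall $H$. Then there is a simply connected manifold $X'\sim X$
containing an admissible knot diffeomorphic to $H\times S^1$.
\end{proposition}
\begin{proof}
Place $L_0\sqcup L_1$ in the tubular neighbourhood of $Z$. This link is
admissible in $X$ by Lemmas~\ref{lem:double} and~\ref{lem:glue}. Let $X'$ be
obtained by absorbing $L_0$. By Lemma~\ref{lem:abs} we have $X'\sim X$, and
$L_1\simeq H\times S^1$ is an admissible knot in $X'$.

Let $E\subset E_0$ be the exteriors in $X$ of $Z$ and of $L_0$, respectively.
The group $\pi_1(E)$ is normally generated by a meridian of $Z$, since $X$ is
simply connected. This meridian bounds the disk
$\{x\}\times D^2\times\{\frac12\}$, $x\in H$, which lies in $E_0$. Hence the
homomorphism $\pi_1(E)\to\pi_1(E_0)$ is trivial. The push-off of a loop in
$L_0$ can be moved in the positive imaginary direction into
$Z\times\partial D^2\subset E$ without meeting $L_0$. So it is contractible in
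$E_0\subset X'$. Thus the loops $c_j$ of Lemma~\ref{lem:abs}(3) are already
trivial in $\pi_1(X')$, and this lemma gives $\pi_1(X')=1$.
\end{proof}

\begin{definition}
A {\it chain of walls} in a closed connected aspherical $k$-manifold $Z$ is a
sequence $Z=Z^k\supset Z^{k-1}\supset\dots\supset Z^0=\mathrm{pt}$ in which
each term is a wall in the preceding one.
\end{definition}

If two manifolds have chains of walls, then so does their product: first run
through the chain of one factor, then through that of the other.

\begin{corollary}\label{cor:torus}
Let a simply connected manifold $X$ contain an admissible knot $Z\times T^m$,
where $m\geqslant1$ and $Z$ has a chain of walls. Then some simply connected
manifold $X'\sim X$ contains an admissible knot diffeomorphic to a torus.
\end{corollary}
\begin{proof}
The wall $Z^{k-1}\times T^m\subset Z^k\times T^m$ is reducing, with $\theta$
the projection to a circle factor of $T^m$. Proposition~\ref{pr:red} replaces
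the knot by $Z^{k-1}\times T^{m+1}$. Repeat this $k$ times.
\end{proof}

\begin{proposition}\label{pr:fill}
A closed connected aspherical manifold $Z$ with a reducing wall $H$ has a
filling.
\end{proposition}
\begin{proof}
In $Z\times D^2$ absorb both $L_0$ and $L_1$. For $L_1=H\times\gamma$ use the
projection to $H$ followed by the restriction of $\theta$ to one copy of $H$
in $\partial Z_0$. The result $V_Z$ is admissible and $V_Z\sim Z\times D^2$,
by Lemmas~\ref{lem:double} and~\ref{lem:abs}. The loops $c_j$ can be chosen in
$Z_0\times\{\mathrm{pt}\}\subset Z_0\times\Pi$ and in
$H\times\{\mathrm{pt}\}\subset H\times Y$. Since $\Pi$ and $Y$ are connected,
they are freely homotopic in $V_Z$ to loops in
$Z\times\{\mathrm{pt}\}\subset\partial V_Z$. By Lemma~\ref{lem:abs}(3),
$\pi_1(V_Z)/\nc{\pi_1(Z)}\simeq\pi_1(Z\times D^2)/\nc{\pi_1(Z)}=1$.
\end{proof}

The same tangle gives two manifolds that are needed below.

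\begin{construction}\label{con:K}
In $S^1\times D^2\times I$ replace the tubular neighbourhoods
$\alpha_j\times S^1\times D^2$ of the annuli $S^1\times\alpha_j$ by
$\alpha_j\times K_0$, $j=0,1$, symmetrically with respect to $s\mapsto1-s$.
Denote the result by $C_K$. Its two ends are copies of one manifold $K$, which
is obtained from $S^1\times D^2$ by absorbing $S^1\times\{\pm\frac12\}$. Thus
$\partial C_K=\partial(K\times I)$. On $\partial K$ we have the loops
$h=S^1\times\{\mathrm{pt}\}$ and $\ell=\{\mathrm{pt}\}\times\partial D^2$.
\end{construction}

\begin{lemma}\label{lem:K}
The manifold $K$ is admissible, the collapse map $K\to S^1\times D^2$ induces
isomorphisms in homology, and $C_K\sim K\times I$. The loop $h$ normally
generates both $\pi_1(K)$ and $\pi_1(C_K)$. The loop $\ell$ is contractible in
$C_K$.
\end{lemma}
\begin{proof}
The claims on $K$ follow from Lemma~\ref{lem:abs}, since $S^1\times\Pi$ is
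admissible. The collapse maps of $C_K$ and $K\times I$ to
$S^1\times D^2\times I$ agree on the boundary, and they induce isomorphisms in
homology by the Mayer--Vietoris sequence. Killing $h$ in $\pi_1(C_K)$ kills
both copies of $\pi_1(K_0)$, and so leaves
$\pi_1(S^1\times D^2\times I)/\nc h=1$. Finally, $\ell$ is homotopic to the
boundary of $\{\mathrm{pt}\}\times D^2\times\{\frac12\}\subset C_K$.
\end{proof}

\section{A manifold defined by a coloring of the product of two pentagons}
\label{sec:W}

In this section we work with piecewise linear manifolds. Their dimension is at
most four, so they have unique compatible smooth structures.

\begin{theorem}\label{th:W}
There is an admissible $4$-manifold $W$ with the homology of a point such that
$\Sigma=\partial W$ has the following properties.
\begin{enumerate}
\item The group $\pi_1(W)$ is normally generated by $\pi_1(\Sigma)$.
\item The manifold $\Sigma$ is obtained from the exterior $\Sigma^\circ$ of an
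admissible link in $S^3$ by attaching a copy of $K$ to each boundary torus,
with $\ell$ glued to the meridian.
\item There is a reducing wall $T\subset\Sigma$ which is a $2$-torus.
\end{enumerate}
\end{theorem}

\begin{construction}\label{con:P}
Let $R$ and $R'$ be pentagons with edges $a_i$ and $b_i$, $i\in\Z_5$. We label
them so that $a_i$ is adjacent to $a_{i\pm1}$ and $b_i$ is adjacent to
$b_{i\pm2}$. The simple polytope $P=R\times R'$ has the facets
$F_i=a_i\times R'$ and $F_i'=R\times b_i$. Give the color $i$ to both $F_i$
and $F_i'$, and put
$$
G_i=F_i\cup F_i',\qquad Q_i=F_i\cap F_i'=a_i\times b_i .
$$
The five squares $Q_i$ are pairwise disjoint. Let $\Lambda_1,\dots,\Lambda_4$
be a basis of $\Z_2^4$ and let $\Lambda_0=0$. Following \cite{E24}, consider
the space $X=N(P,\Lambda)$. It is the quotient of $P\times\Z_2^4$ in which
$(x,u)$ and $(x,v)$ are identified if
$u-v\in\langle\Lambda_i\colon x\in G_i\rangle$.
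\end{construction}

Each affine permutation of the colors $\Z_5$ is induced by a combinatorial
symmetry of $P$. Indeed, $i\mapsto i+1$ rotates both pentagons, and
$i\mapsto2i$ is induced by the symmetry $F_i\mapsto F'_{2i}$,
$F'_i\mapsto F_{2i}$. The latter exchanges $F_0$ and $F_0'$.

\begin{lemma}\label{lem:ball}
The space $X$ is a $4$-ball. The preimages $U$ and $U'$ of $F_0$ and $F_0'$
are solid tori with $U\cup U'=\partial X$. Their common boundary $T$ is the
preimage of $Q_0$. For $i\ne0$ the preimage of $Q_i$ misses some meridian disk
of $U$ and some meridian disk of $U'$.
\end{lemma}
\begin{proof}
We check that $G_J=\bigcap_{i\in J}G_i$ is a ball of dimension $4-|J|$ for
$1\leqslant|J|\leqslant4$. The affine group is transitive on the subsets of
$\Z_5$ of each cardinality, so four cases suffice. Put $a_{ij}=a_i\cap a_j$
and $b_{ij}=b_i\cap b_j$.
\begin{itemize}
\item $G_0$ consists of two prisms glued along a square.
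\item $G_{\{0,1\}}$ is the pentagon $a_{01}\times R'$ with two disjoint
squares $a_0\times b_1$ and $a_1\times b_0$, each attached along one edge.
\item $G_{\{0,1,2\}}$ is the path formed by the edges $a_{01}\times b_2$,
$a_1\times b_{02}$, $a_{12}\times b_0$.
\item $G_{\{1,2,3,4\}}$ is the vertex $a_{23}\times b_{14}$.
\end{itemize}
No point has all five colors. By \cite[Lemma~2.2]{E24} the sets $G_i$ meet
locally as the facets of an orthant, so $\partial G_J$ is the union of the
sets $G_{J'}$ with $J'\supsetneq J$. Coning by induction on dimension gives a
homeomorphism $P\to\Delta^4$ that takes the sets $G_i$ to the facets. As in
\cite[Construction~5.8]{E24}, it identifies $X$ with the union of the $16$
reflected copies of $\{x_i\geqslant0,\ \sum x_i\leqslant1\}$ in $\mathbb R^4$.
This is a ball, and its boundary is the preimage of $G_0$.

The facet $F_0$ is a pentagonal prism. Its bases have the colors $1$ and $4$,
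and its lateral faces have the colors $0,2,4,1,3$ in cyclic order, where the
face of color $0$ is $Q_0$. Merge each base with the lateral face of the same
color. The result is the face structure of the prism $\Delta^2\times I$ with
bases of colors $2,3$ and lateral faces of colors $0,1,4$. Reflections in the
colors $1,4$ turn $\Delta^2$ into a disk, and reflections in the colors $2,3$
turn $I$ into a circle. So $U\simeq D^2\times S^1$, its boundary lies over
$Q_0$, and the faces $a_0\times b_2$ and $a_0\times b_3$ give meridian disks.
The squares $Q_2$ and $Q_3$ miss $F_0$. The square $Q_1$ misses
$a_0\times b_2$, and $Q_4$ misses $a_0\times b_3$. The claims on $U'$ follow
by symmetry.
\end{proof}

Let $\widehat P$ be obtained from $P$ by cutting off small neighbourhoods of
the five squares $Q_i$. Denote the new facets by $E_i$, and keep the notation
for the old ones. The facets $E_i$ are pairwise disjoint, and
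$F_i\cap F_i'=\varnothing$ in $\widehat P$. Let $W_0\subset X$ be the preimage
of $\widehat P$. Let $\partial_0$ be the preimage of $E_0\cup\dots\cup E_4$
and $\partial_1$ the preimage of $F_0\sqcup F_0'\subset\widehat P$.

\begin{lemma}\label{lem:W0}
The triad $(W_0;\partial_0,\partial_1)$ is admissible.
\end{lemma}
\begin{proof}
The polytope $P$ is {\it flag}: pairwise intersecting facets have a common
point. The same holds for $\widehat P$. Indeed, take a family of pairwise
intersecting facets of $\widehat P$. Its old facets include no pair
$F_j,F_j'$, so they meet in a face of $P$ not contained in any $Q_j$. This
face survives the cutting. The family contains at most one new facet $E_i$. If
it does, then its old facets together with $F_i$ and $F_i'$ intersect pairwise
in $P$. So the face meets $Q_i$, and after the cutting it meets $E_i$.

Call the eight facets $F_i,F_i'$, $i\ne0$, of $\widehat P$ {\it mirrors}. Let
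$\Gamma$ be the right-angled Coxeter group with one generator for each mirror,
in which two generators commute when the mirrors meet. Let $\mathcal U$ be the
quotient of $\widehat P\times\Gamma$ in which $(x,g)$ and $(x,g')$ are
identified if $g^{-1}g'$ lies in the subgroup generated by the mirrors through
$x$. These mirrors have distinct colors. Hence the kernel of the homomorphism
$\Gamma\to\Z_2^4$ given by $\Lambda$ acts freely on $\mathcal U$, and the
quotient is $W_0$.

We use a theorem of M.~Davis \cite[Section~10]{D83}. It says that a space
glued in this way is contractible if the chamber is contractible and every set
of mirrors generating a finite subgroup has nonempty contractible
intersection. Let $G$ be $\widehat P$ or a nonempty intersection of facets
that are not mirrors. Let $\Gamma_G\subset\Gamma$ be generated by the mirrors
meeting $G$. Since $\widehat P$ is flag, the theorem applies to $G$ and
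$\Gamma_G$, so $\Gamma_G\cdot G\subset\mathcal U$ is contractible. The
components of the preimage of $G$ are the translates of this set. Thus
$\mathcal U$ is the contractible universal cover of $W_0$, and the lifts of
$\partial_0$ and $\partial_1$ are contractible.

Suppose that two lifts of $\partial_0$ and $\partial_1$ meet. After a
translation they are $\Gamma_E\cdot E$ and $\Gamma_F\cdot F$, where $E=E_i$,
$F\in\{F_0,F_0'\}$ and $E\cap F\ne\varnothing$. Their intersection is
$(\Gamma_E\cap\Gamma_F)\cdot(E\cap F)$. The intersection of two standard
subgroups of a Coxeter group is generated by their common generators. By the
flag property a mirror meeting $E$ and $F$ meets $E\cap F$. So
$\Gamma_E\cap\Gamma_F=\Gamma_{E\cap F}$, and the intersection is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:W}]
The part of $P$ cut off at $Q_i$ is combinatorially
$a_i\times b_i\times\Delta^2$. The ends of $a_i$ have the colors $i\pm1$, and
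the ends of $b_i$ have the colors $i\pm2$. Two sides of $\Delta^2$ have the
color $i$, and the third side gives $E_i$. Hence the preimage $N_i\subset X$
of this part has the following form.
\begin{itemize}
\item For $i\ne0$ we have $N_i=I\times S^1\times D^2$. It meets $W_0$ in
$I\times S^1\times\partial D^2$, and it meets $\partial X$ in the two solid
tori $\partial I\times S^1\times D^2$.
\item $N_0=S^1\times S^1\times\Delta^2$. One side of the triangle corresponds
to $N_0\cap W_0$, and the other two to a neighbourhood of $T$ in $\partial X$.
\end{itemize}
Identify $\Delta^2$ with $D^2$. Replace each $N_i$, $i\ne0$, by $I\times K$,
and replace $N_0$ by $S^1\times K$. Call the result $W$. The new pieces form
admissible triads by items (2) and (1) of Lemma~\ref{lem:triads}. By
Lemmas~\ref{lem:W0} and~\ref{lem:glue} the manifold $W$ is admissible, and the
tori forming $\partial_0\cap\partial_1$ are $\pi_1$-injective in $W$. So these
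tori are walls in $\Sigma$. The torus $T$ is parallel to two of them, and it
is a wall too. The collapse maps give a map $W\to X$. It induces isomorphisms
in homology by the Mayer--Vietoris sequence.

(1) By Lemma~\ref{lem:K} the group of each new piece is normally generated by
loops lying in $\Sigma$. The group $\pi_1(W_0)$ is normally generated by the
circles $\partial D^2$ of $N_1,\dots,N_4$, because $X$ is simply connected and
$N_0$ deformation retracts to $N_0\cap W_0$. These circles lie in the new
pieces.

(2) The manifold $\Sigma$ is obtained from $\partial X=S^3$ by replacing eight
solid tori by copies of $K$. Their exterior $\Sigma^\circ$ is admissible by
Lemma~\ref{lem:cut}.

(3) The torus $T$ cuts $\Sigma$ into two parts, which collapse to $U$ and
$U'$. Let $\Sigma_U$ be the first part, and let $\theta$ be the composition
$\Sigma_U\to U=D^2\times S^1\to S^1$. On $T$ this is a projection, so it is
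acyclic. By Lemma~\ref{lem:ball} each replaced solid torus in $U$ misses a
meridian disk. Hence the local system is trivial on this solid torus and on
the copy of $K$ over it. The Mayer--Vietoris sequence now gives
$H_*(\Sigma_U;\theta^*\mathcal H)\simeq H_*(S^1;\mathcal H)=0$. A loop of
degree one lies in $T$. The second part is treated in the same way.
\end{proof}

\begin{corollary}\label{cor:V}
The manifold $\Sigma$ has a chain of walls and a filling $V=V_\Sigma$.
\end{corollary}
\begin{proof}
Take the chain $\Sigma\supset T\supset S^1\supset\mathrm{pt}$, and apply
Proposition~\ref{pr:fill}.
\end{proof}

\section{Homology balls and simply connected cylinders}\label{sec:balls}

\begin{definition}
A {\it killing cylinder} of a closed connected aspherical manifold $Z$ is a
simply connected manifold $C\sim Z\times I$ together with an admissible link
in it. For $Z$ a point we take $C=I$ with the empty link.
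\end{definition}

\begin{proposition}\label{pr:CSigma}
The manifold $\Sigma$ has a killing cylinder $C_\Sigma$.
\end{proposition}
\begin{proof}
Use the decomposition in Theorem~\ref{th:W}(2), and replace each $K\times I$
in $\Sigma\times I$ by $C_K$. By Lemma~\ref{lem:K} we obtain a manifold
$C_\Sigma\sim\Sigma\times I$ in which the loops $\ell$ are contractible. These
loops are the meridians of a link in $S^3$, so they normally generate
$\pi_1(\Sigma^\circ)$. Hence $\pi_1(\Sigma^\circ)$ has trivial image in
$\pi_1(C_\Sigma)$. In particular, the loops $h$ are contractible, and so the
group of each copy of $C_K$ has trivial image. By the van Kampen theorem
$\pi_1(C_\Sigma)=1$.

Take the link formed by the tori $S^1\times\gamma$, one in each copy of $C_K$.
Its exterior consists of $\Sigma^\circ\times I$, copies of $K_0\times\alpha_j$
and copies of $S^1\times Y$. They are glued along the products of $S^1$ with
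the three annuli of Construction~\ref{con:tangle}. The pieces of the first two
kinds are triads as in Lemma~\ref{lem:triads}(2), and those of the last kind
are triads as in Lemma~\ref{lem:triads}(1). By Lemma~\ref{lem:glue} the link
is admissible.
\end{proof}

\begin{lemma}\label{lem:kill}
\begin{enumerate}
\item If $Z_1$ and $Z_2$ have killing cylinders, then so does $Z_1\times Z_2$.
\item If a wall $H\subset Z$ has a killing cylinder and $\pi_1(H)$ normally
generates $\pi_1(Z)$, then $Z$ has a killing cylinder.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Glue $C_1\times Z_2$ and $Z_1\times C_2$ along one end, and take the
products of the two links with $Z_2$ and $Z_1$. The fundamental group is the
pushout of the two projections of $\pi_1(Z_1)\times\pi_1(Z_2)$, so it is
trivial.

(2) Let $L\subset C_H$ be the link of the killing cylinder of $H$. Glue
$C_H\times S^1$ to $H\times D^2$ along one end. The result $\Omega$ is simply
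connected, and $\Omega\sim H\times D^2$. Replace the tubular neighbourhood of
$H\times\{\frac12\}\subset Z\times I$ by $\Omega$. We obtain a manifold
$C\sim Z\times I$ with $\pi_1(C)=\pi_1(Z)/\nc{\pi_1(H)}=1$. The link
$(L\times S^1)\sqcup(H\times\{0\})\subset C$ is admissible by
Corollary~\ref{cor:drill}(1) and Lemma~\ref{lem:glue}.
\end{proof}

\begin{construction}\label{con:B}
We define $p$-manifolds $B_p$ for all positive $p\equiv0,1\pmod4$. Put $B_1=I$
and $B_4=W$. To obtain $B_{p+4}$, push the corner $\partial B_p\times\Sigma$
into the interior of $B_p\times W$ and replace its tubular neighbourhood
$\partial B_p\times\Sigma\times D^2$ by $\partial B_p\times V$. Let $S_1$ be
an endpoint of $B_1$, and let $S_p=\partial B_p$ for $p\geqslant4$. Thus
$\dim S_p=p-1$ and
\begin{equation}\label{eq:S}
S_{p+4}=(B_p\times\Sigma)\cup_{\partial B_p\times\Sigma}(\partial B_p\times W).
\end{equation}
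\end{construction}

\begin{proposition}\label{pr:B}
For every positive $p\equiv0,1\pmod4$ the following holds.
\begin{enumerate}
\item The manifold $B_p$ is admissible and has the homology of a point, and
$\pi_1(S_p)$ normally generates $\pi_1(B_p)$.
\item The manifold $S_p$ has a chain of walls and a killing cylinder $C_p$.
\item The submanifold $S_p\times\Sigma\subset S_{p+4}$ is a wall, and its
group normally generates $\pi_1(S_{p+4})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Items (1) and (2) are clear for $p=1$ and have been proved for $p=4$. Assume
them for some $p$. The pieces in \eqref{eq:S} are admissible, so
$S_p\times\Sigma$ is a wall. For $p\geqslant4$ its group normally generates
the groups of both pieces, by (1) and Theorem~\ref{th:W}(1). For $p=1$ the
manifold $S_5$ is the double of $W$, and the same holds for its two halves.
This proves (3) for $p$. Item (2) for $p+4$ follows from (3),
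Corollary~\ref{cor:V}, Proposition~\ref{pr:CSigma} and Lemma~\ref{lem:kill}.

The manifold $B_{p+4}$ is admissible by Corollary~\ref{cor:drill}(3) and
Lemma~\ref{lem:glue}. It has the homology of a point, since
$B_{p+4}\sim B_p\times W$. The push-off of the link is parallel to the corner
in $S_{p+4}$, and $V$ is a filling. So killing $\pi_1(S_{p+4})$ kills the
groups of the components of $\partial B_p\times V$, including the meridians.
What remains is a quotient of $\pi_1(B_p\times W)/\nc{\pi_1(S_{p+4})}$. This
group is trivial, because both factors of $\pi_1(B_p\times W)$ come from the
boundary. This proves (1) for $p+4$.
\end{proof}

By Lefschetz duality and the Mayer--Vietoris sequence, for $p\geqslant4$ both
$S_p$ and the double of $B_p$ are homology spheres.

\section{Knots with aspherical complements in spheres}\label{sec:main}

\begin{lemma}\label{lem:std}
Let a closed simply connected homology $n$-sphere $M$, $n\geqslant5$, contain
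an admissible knot $Z$. Then the standard sphere $S^n$ contains an admissible
knot diffeomorphic to $Z$.
\end{lemma}
\begin{proof}
The manifold $M$ is a homotopy sphere. So $M\#(-M)$ is $h$-cobordant to $S^n$
\cite{KM63}, and hence diffeomorphic to $S^n$ \cite{S62}. Form the connected
sum inside the exterior of $Z$. This replaces a ball by a contractible
manifold with the same boundary. The homotopy type of the exterior relative to
its boundary does not change.
\end{proof}

\begin{theorem}\label{th:main}
Let $n\geqslant5$ and $n\not\equiv2\pmod4$. Then the standard sphere $S^n$
contains a smoothly embedded torus $T^{n-2}$ whose exterior is aspherical and
has $\pi_1$-injective boundary $T^{n-1}$.
\end{theorem}
\begin{proof}
{\it Step 1. A homology sphere with a wall $Z\times\Sigma$.} We choose an
aspherical homology $n$-sphere $N$, a wall $Z\times\Sigma\subset N$, and a
manifold $C\sim Z\times I$ with an admissible link.
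\begin{itemize}
\item If $n\equiv0,3\pmod4$, put $p=n-3\geqslant4$. Let $N=S_{p+4}$, $Z=S_p$
and $C=C_p$.
\item If $n\equiv1\pmod4$, put $p=n-4\geqslant1$. Let $N$ be the double of
$B_{p+4}$, and take the wall $S_p\times\partial V$ in one of its halves. So
$Z=S_p\times S^1$. Let $C=C_p\times S^1$.
\end{itemize}
In both cases $Z$ has positive dimension and has a chain of walls. Also
$\pi_1(Z\times\Sigma)$ normally generates $\pi_1(N)$. In the first case this
is Proposition~\ref{pr:B}(3). In the second case the wall contains a parallel
copy of $S_p\times\Sigma\subset S_{p+4}$, and we use items (3) and (1) of that
proposition.

{\it Step 2. A homology sphere whose group is normally generated by
$\pi_1(\Sigma)$.} The wall separates $N$, since $N$ is a homology sphere.
Replace its collar $Z\times I\times\Sigma$ by the manifold $C[\Sigma]$ of
Lemma~\ref{lem:XA}. We obtain an aspherical homology sphere $N_1$, in which
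each end $Z\times\Sigma$ of $C[\Sigma]$ is a wall. Put
$G=\pi_1(N_1)/\nc{\pi_1(\Sigma)}$.

By Lemma~\ref{lem:XA} the homomorphism $\pi_1(C[\Sigma])\to G$ factors through
$\pi_1(C)$. In the first case $\pi_1(C)=1$. In the second case $\pi_1(C)$ is
generated by the circle factor of $\partial V=\Sigma\times S^1$. This circle
is trivial in $G$, because $\pi_1(V)$ is normally generated by
$\pi_1(\Sigma)$. So in both cases $\pi_1(C[\Sigma])$ has trivial image in $G$.
By the van Kampen theorem $G$ is a quotient of
$\pi_1(N)/\nc{\pi_1(Z\times\Sigma)}$. Hence $G=1$.

{\it Step 3. A knot in a homotopy sphere.} Glue $C_\Sigma[S^1]$ to
$\Sigma\times D^2$ along one end $\Sigma\times S^1$. The result is a
$5$-manifold $V'\sim\Sigma\times D^2$. The circle factor bounds a disk in
$V'$, so $V'$ is simply connected by Lemma~\ref{lem:XA} and
Proposition~\ref{pr:CSigma}. The knot $\Sigma\times\{0\}\subset V'$ has the
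admissible exterior $C_\Sigma[S^1]$.

Let $Z'\subset Z$ be the first wall of a chain. By
Corollary~\ref{cor:drill}(2) the knot $Z'\times\Sigma\subset N_1$ is
admissible. Replace its neighbourhood $Z'\times\Sigma\times D^2$ by
$Z'\times V'$. We obtain a homology sphere $M$. The group of
$Z'\times\partial V'$ maps onto $\pi_1(Z'\times V')=\pi_1(Z')$, and the kernel
is generated by $\pi_1(\Sigma)$ and the meridian. Therefore
$\pi_1(M)\simeq G=1$. By Lemma~\ref{lem:glue} the knot
$Z'\times\Sigma\times\{0\}\subset Z'\times V'$ is admissible in $M$.

{\it Step 4. A torus.} By Theorem~\ref{th:W}(3) and Example~\ref{ex:acyclic},
the wall $Z'\times T\subset Z'\times\Sigma$ is reducing.
Proposition~\ref{pr:red} gives a simply connected homology sphere with an
admissible knot $Z'\times T^3$. Since $Z'$ has a chain of walls,
Corollary~\ref{cor:torus} gives a simply connected homology sphere with an
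admissible knot $T^{n-2}$. It remains to apply Lemma~\ref{lem:std}.
\end{proof}

\begin{corollary}\label{cor:sat}
Let $n\geqslant5$ and $n\not\equiv2\pmod4$.
\begin{enumerate}
\item For every $r\geqslant1$ the sphere $S^n$ contains an admissible link of
$r$ tori.
\item There are infinitely many admissible knots $T^{n-2}\subset S^n$ with
pairwise non-isomorphic groups.
\item There is a knot $T^{n-2}\subset S^n$ whose $q$-fold cyclic branched
cover is aspherical for every $q\geqslant2$. In particular, there is an
aspherical hyperelliptic $n$-manifold whose branch set is a torus.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $E$ be the exterior of the torus from Theorem~\ref{th:main}. Change the
framing so that the push-offs of all loops vanish in $H_1(E)=\Z$. Write the
tubular neighbourhood as $T^{n-3}\times(S^1\times D^2)$. For any admissible
link $J\subset S^1\times D^2$ the link $T^{n-3}\times J\subset S^n$ is
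admissible by Lemma~\ref{lem:glue}. Taking $r$ parallel cores for $J$ gives
(1).

For (2) let $J$ be the connected sum of the core and a knot $J_0\subset S^3$.
Its exterior is glued from $S^1\times\Pi$ and the exterior of $J_0$, so it is
admissible when $J_0$ is nontrivial. The projection and the standard embedding
of the solid torus map $T^{n-3}\times(S^1\times D^2\setminus J)$ to
$S^3\setminus J_0$, surjectively on fundamental groups. On $\pi_1(\partial E)$
this homomorphism kills the push-offs, so it extends to $\pi_1(E)$ through
$H_1(E)$. Hence the group of the new knot maps onto $\pi_1(S^3\setminus J_0)$.
For sums of trefoils the ranks of the latter groups are unbounded, which
proves (2).

For (3) let $J$ be the closure of the $2$-braid with one crossing. The
branched cover consists of a finite cover of $E$ and a bundle over $T^{n-2}$.
The fiber of the bundle is the connected $q$-fold cover of a disk fully
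branched at two points. It has Euler characteristic $2-q\leqslant0$, so the
fiber and the bundle are admissible. Apply Lemma~\ref{lem:glue}.
\end{proof}

\begin{proposition}\label{pr:2mod4}
Let $n\geqslant6$ and $n\equiv2\pmod4$. Then $S^n$ contains an admissible knot
which is a homology $(n-2)$-sphere.
\end{proposition}
\begin{proof}
Put $p=n-1$, and glue $C_p$ to $B_p$ along one end. By Proposition~\ref{pr:B}
the result $X$ is simply connected, has the homology of a point and contains
an admissible link. Its boundary is $S_p$. Let
$M=X[S^1]\cup(S_p\times D^2)$. Then $M\sim\partial(X\times D^2)$, so $M$ is a
homology sphere. By Lemma~\ref{lem:XA} it is simply connected, and the knot
$S_p\times\{0\}$ has the admissible exterior $X[S^1]$. Apply
Lemma~\ref{lem:std}.
\end{proof}

\begin{remark}
Let $E$ be the exterior of an admissible link of tori in $S^n$ with $n$ even.
Then $\chi(E)=2$ and $\chi(\partial E)=0$, so the double of $E$ is a closed
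aspherical manifold with $\chi=4$. For $n\equiv2\pmod4$ it would be a
counterexample to the Hopf--Thurston conjecture.
\end{remark}

\begin{problem}
Decide whether $S^n$ contains an admissible link of tori for some
$n\equiv2\pmod4$, $n\geqslant6$.
\end{problem}

Martelli also asks in \cite{M24} whether the complement of a link of $3$-tori
in $S^5$ can be hyperbolic. Our construction does not answer this question.

\end{document}
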